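\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\p{\mathbb P}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\Ber{{\rm Ber}}

\title{Monotonicity and non-monotonicity of the speed of the tree builder random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} The tree builder random walk attaches a random number of leaves to its position before each step. We show that its speed is not monotone in the law of this number for the stochastic order. When a single leaf is added with probability $p$, we show that the speed is strictly increasing for small $p$, which answers a question of Peres in that range. Both results follow from a formula for the derivative of the speed.
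\par}

\section{Introduction}

Let $Q\neq\delta_0$ be a probability measure on $\{0,1,2,\ldots\}$. The tree builder random walk $(X_n)_{n\ge0}$ starts on a tree with one edge $\{o,o_1\}$, rooted at $o$, with $X_0=o_1$. At each step, an independent number of leaves with law $Q$ is attached to $X_n$. Then $X_{n+1}$ is chosen uniformly among the neighbours of $X_n$. We write $|z|$ for the height of a vertex $z$. The limit
$$v(Q):=\lim_{n\to\infty}\frac{|X_n|}{n}$$
exists almost surely, and is a positive constant. This is due to Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro \cite{FIORR} for the Bernoulli law $\Ber(p)$, in which case we write $v(p)$. For general $Q$, it is due to Iacobelli, Ribeiro, Valle and Zuazn\'abar \cite{IRVZ} and to Ribeiro \cite{Rib}.

One expects that more leaves make the walk faster. Peres asked whether $v(p)$ is increasing in $p$; see \cite[Section 5, problem (i)]{AR}. A direct way to prove it would be to show that $v(Q)$ increases with $Q$ for the stochastic order. For $K\ge1$ and $\varepsilon\in[0,1)$, let
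$$Q_\varepsilon:=(1-\varepsilon)\Ber(p)+\varepsilon\delta_K .$$
This law stochastically dominates $\Ber(p)$.

\begin{theorem}\label{t:main}
There exists $p_0>0$ such that the following holds for every $p\in(0,p_0)$.
\begin{itemize}
\item[{\rm(i)}] We have $v'(p)>0$.
\item[{\rm(ii)}] If $K$ is large enough, then $v(Q_\varepsilon)<v(p)$ for all sufficiently small $\varepsilon>0$. In particular, the speed is not monotone for the stochastic order.
\end{itemize}
\end{theorem}

\noindent Part (ii) settles the question for general leaf distributions, in the negative. Part (i) is only a partial answer to the question of Peres. The constant $p_0$ given by the proof is very small, and monotonicity on $[p_0,1]$ remains open. Since $v(p)$ is analytic on $(0,1]$ by Alves and Ribeiro \cite[Theorem 3]{AR}, part (i) does imply that $v'$ has finitely many zeros in $(0,1]$.

The reason behind (ii) is that a vertex with very many leaves acts as a trap. From such a vertex, the walk keeps trying new leaves, and each trial is its first excursion below that leaf. We prove that a first excursion is infinite with probability at most $Cp^2v(p)$. The walk therefore waits much longer there than at a typical level.\\

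Couplings show that adding leaves makes a return to the root less likely; see \cite[Lemma 1]{Rib} and Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite[Proposition 2.1]{BCCLS}. By (ii), this comparison does not extend to the speed. The known results on the dependence of $v$ on $Q$ are continuity \cite{Rib} and analyticity in $p$ \cite{AR}; we know of no interval on which $v(p)$ had been shown to increase. The analogous problem for biased walks on Galton--Watson trees goes back to Lyons, Pemantle and Peres \cite{LPP}. Monotonicity was obtained by coupling when the speed is high, by Ben Arous, Fribergh and Sidoravicius \cite{BFS} for that model and by Collevecchio, Holmes and Kious \cite{CHK} for once-reinforced walks. Theorem \ref{t:main} concerns the opposite regime, where the walk is slow.

We study the walk through its local times, a method which goes back to Kesten, Kozlov and Spitzer \cite{KKS}. For the present model, the construction from independent urns and the branching structure of the local times are due to \cite{BCCLS}. We run the urns in continuous time, as in Rubin's construction \cite{Davis}. The identities used for (i) are obtained by the multiplier method of Pohozaev \cite{Poh}.\\

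Section \ref{s:prel} sets up the clocks and proves some log-concavity properties. In Section \ref{s:ray}, we express the speed through a Markov chain along the ray by which the walk escapes. Section \ref{s:der} computes the derivative of the speed. Parts (ii) and (i) of the theorem are then proved in Sections \ref{s:ii} and \ref{s:i}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation and regeneration times}

From now on, $Q$ has finite support, $0<Q(0)<1$, and $g$ is its generating function. We write $v=v(Q)$, and $q:=1-p$ in the Bernoulli case. Unless otherwise stated, integrals are over $(0,\infty)$ and sums are over $n\ge0$. By Chebyshev's inequality, we mean that two functions which are monotone in the same direction are positively correlated.

By \cite[Theorems 1 and 2]{Rib}, there are random times $\tau_1<\tau_2<\cdots$ such that $|X_n|\ge k$ for all $n\ge\tau_k$. The variables $(\tau_{k+1}-\tau_k)_{k\ge1}$ are i.i.d., and $\tau_1$ and $\tau_2-\tau_1$ have finite second moments.

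\subsection{The clocks}

Fix a vertex $z\ne o$. Each edge at $z$ carries a Poisson clock of rate one, started when the edge is created. The clock of the edge to the parent is started at time $0$. At time $0$, and after each ring, a batch of new edges with law $Q$ is created at $z$. At its $i$-th departure from $z$, the walk takes the edge of the $i$-th ring. We take independent clock systems at different vertices, and a similar one at $o$. This generates the walk.

Suppose that the walk is sent back to $z$ whenever it steps to the parent of $z$. Let $N_z$ be the number of such steps, that is, the number of finite excursions below $z$. We set
$$a_n:=\p(N_z\ge n),\qquad b_n:=a_n-a_{n+1}.$$
If $y$ is a child of $z$, we call \emph{fatal} the $(N_y+1)$-th ring at $z$ of the edge $zy$. Thus $N_z\ge n$ if and only if the $n$-th ring of the parent edge precedes all fatal rings.

The \emph{family} of an edge $zy$ consists of this edge, of the edges created at its rings, of those created at their rings, and so on. Let $F(t)$ be the probability that a family has no fatal ring up to age $t$. Define
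$$\Gamma:=1-g(F),\quad \Lambda(t):=\int_0^t(1-\Gamma),\quad w_n(t):=e^{-t}\frac{\Lambda(t)^n}{n!},\quad V:=\sum w_n=e^{-\int_0^t\Gamma},$$
and $w_{-1}:=0$. A batch of age $t$ has produced no fatal ring with probability $1-\Gamma(t)$. Conditioning on the rings of the first edge of a family gives $F=\sum a_nw_n$. Conditioning on the rings of the parent edge gives $a_n=\int(1-\Gamma)w_{n-1}$ for $n\ge1$. Since
\begin{equation}\label{eq:w}
w_n'=w_{n-1}-w_n-\Gamma w_{n-1},\qquad \Lambda w_n=(n+1)w_{n+1},
\end{equation}
we obtain
\begin{equation}\label{eq:ab}
F=\sum a_nw_n,\qquad a_n=\int w_n,\qquad b_n=\int\Gamma w_n .
\end{equation}
Let $A:=\sum a_{n+1}w_n$, $B:=\sum b_nw_n$ and $c:=g'(F)$. Then $F=A+B$, the function $A$ is nonincreasing, and
\begin{equation}\label{eq:Gamma}
F'=-(B+\Gamma A),\qquad \Gamma'=c(B+\Gamma A),\qquad \Gamma(0)=0.
\end{equation}
By transience, the $a_n$ are not all equal to $1$. Hence $\Gamma$ is positive and increasing on $(0,\infty)$, the functions $F\le V$ decay exponentially, and $\Gamma(\infty)=1-Q(0)$.

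The ratio $w_{n+1}/w_n$ increases with $t$. Therefore, for any positive weight $h$, the average of a monotone function of $t$ with respect to $hw_n\,dt$ is monotone in $n$, in the same direction. The same holds with the roles of $t$ and $n$ exchanged. We use this without further mention, and write
$$\langle\varphi\rangle_n:=\frac1{b_n}\int\varphi\,\Gamma w_n .$$
For instance, $b_n/a_n$ is nondecreasing, with values in $[b_0,\Gamma(\infty)]$. In particular $a_n\le(1-b_0)^n$.

We also need an approximation. Let $a^{(k)}$ be the analogue of the sequence $a$ when an excursion is declared infinite as soon as it reaches $k$ generations below $z$. Thus $a^{(0)}=(1,0,0,\ldots)$. The computation above shows that $a^{(k+1)}_n=\int w_n$, where $\Lambda$ now solves
\begin{equation}\label{eq:iter}
\Lambda'=g\Big(e^{-t}\sum a_n^{(k)}\Lambda^n/n!\Big),\qquad\Lambda(0)=0 .
\end{equation}
In an infinite excursion each vertex is visited finitely often, since each clock rings infinitely often. Such an excursion reaches all generations, so $a^{(k)}\to a$. By induction on $k$ and comparison for (\ref{eq:iter}), replacing $g$ by a smaller generating function decreases $a_n$, $\Lambda$ and $F$, and increases $\Gamma$.

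\subsection{Log-concavity}

\begin{lemma}\label{l:lc}
Let $Q=\Ber(p)$. The function $B/\Gamma$ is nonincreasing, the sequence $(b_n)$ is log-concave, and for $n\ge1$,
\begin{equation}\label{eq:three}
b_n\ge qb_{n-1},\qquad b_n^2\le\frac{n+1}{n}\,b_{n-1}b_{n+1},\qquad n(b_{n-1}-b_n)\le(1-a_n)^2 .
\end{equation}
\end{lemma}

\noindent{\it Proof}. Consider one step of the iteration (\ref{eq:iter}), from a sequence $a$ such that $(1-a_n)$ is log-concave. Here $\Gamma=p(1-F)$. Let $G:=1-F/V$ and $Y:=1/V-1$. The function
$$\rho:=\frac{B}{VG}=\frac{\sum b_nw_n}{\sum(1-a_n)w_n}$$
is nonincreasing, because $b_n/(1-a_n)$ is. Since $G'/G=(1-\Gamma)\rho$, the function $G$ is log-concave. From $Y'=p(Y+G)$, we get
$$\frac{Y(t)}{G(t)}=p\int_0^te^{ps}\,\frac{G(t-s)}{G(t)}\,ds,$$
which is nondecreasing. Hence $pB/\Gamma=\rho/(1+Y/G)$ is nonincreasing, and so is $\Gamma'/\Gamma=pB/\Gamma+pA$. The next iterate $\tilde a$ has differences $\tilde b_n=\int\Gamma w_n$. Integrating by parts, we see that $\tilde b_{n+1}/\tilde b_n$ is the average with respect to $\Gamma w_n\,dt$ of
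$$(1-\Gamma(t))\int e^{-s}\,\frac{\Gamma(t+s)}{\Gamma(t)}\,ds .$$
This function is nonincreasing, so $(\tilde b_n)$ is log-concave. Its partial sums $(1-\tilde a_n)$ are then log-concave too. By induction and passage to the limit, $(1-a_n)$ is log-concave for the true sequence $a$. Applying the step to this sequence gives the first two assertions.

By (\ref{eq:w}), $b_{n-1}-b_n=\int\Gamma^2w_{n-1}-\int\Gamma'w_n\le pb_{n-1}$. The second inequality in (\ref{eq:three}) is the Cauchy--Schwarz inequality for $n!\,b_n=\int\Gamma e^{-t}\Lambda^n$.

For the third, we may suppose that $r:=b_n/b_{n-1}<1$. Let $S:=1-a_n=\sum_{j<n}b_j$. By log-concavity, $b_ib_{i'}\ge b_{n-1}b_{i+i'-n+1}$ whenever $i,i'<n$ and $i+i'\ge n-1$. Hence
$$S^2\ge b_{n-1}\sum_{j<n}(n-j)b_j .$$
The second inequality in (\ref{eq:three}) gives $(j+1)b_{j+1}\le nrb_j$ for $j<n$, so $\sum_{j<n}jb_j\le nr(S-b_{n-1})$. Log-concavity also gives $1-S\le b_n/(1-r)$. Therefore $\sum_{j<n}(n-j)b_j\ge n((1-r)S+b_n)\ge n(1-r)$, as required. \hfill$\Box$

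\section{The local times along the escape ray}\label{s:ray}

Consider the Markov chain whose transition $n\to j$ is made in three moves.
\begin{itemize}
\item Given $n$, draw $t$ with density $\Gamma w_n/b_n$.
\item Given $t$, draw $s\in(0,t)$ with density $\Gamma(t)^{-1}c(s)B(s)\exp(\int_s^tcA)$.
\item Given $s$, draw $j$ with probability $b_jw_j(s)/B(s)$.
\end{itemize}
By (\ref{eq:Gamma}), the second move is well defined, and $\p(s\le s_0\,|\,t)=\exp(-\int_{s_0}^tcB/\Gamma)$ for $s_0\le t$. All three moves are stochastically increasing. The probability that $s\le1$ and $j=0$ is bounded below, uniformly in the starting point. By Doeblin's theorem, the chain converges geometrically and uniformly to a stationary law $(\pi_n)$.

\begin{proposition}\label{p:speed}
We have $1/v=2\theta-1$, where $\theta:=\sum\pi_na_n/b_n$. Moreover, there is a positive decreasing function $\Psi$, decaying exponentially, such that $\Psi(0)=1/v$ and
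\begin{equation}\label{eq:Psi}
-\Psi'=cA\Psi+\sum\Omega_nw_n,\qquad \Omega_n:=\int c\Psi w_n,\qquad\sum\Omega_nb_n=1 .
\end{equation}
There is a unique bounded function $\psi$ such that $\psi(0)=v$, $\psi(\infty)=\Gamma(\infty)$ and
\begin{equation}\label{eq:psi}
\psi'=c\Big(A\psi+\sum(m_n-b_n)w_n\Big),\qquad m_n:=\int\psi w_n .
\end{equation}
The ratio $\psi/\Gamma$ is nonincreasing. Consequently $m_n\ge b_n$, $\psi$ is nondecreasing, and $\Gamma\le\psi\le\Gamma(\infty)$.
\end{proposition}

\noindent{\it Proof}. For $z\ne o$, let $R_z$ be the number of times the walk would enter $z$ from its parent if it were sent back at once each time. The starting position counts as an entrance, and $R_z=0$ if $z$ is never created. This number is independent of the clocks at $z$ and at its descendants. The walk enters $z$ exactly $\min(R_z,N_z+1)$ times, and $z$ lies on the escape ray if and only if $R_z>N_z$. Let $\Omega^{(k)}_n:=\sum_{|z|=k}\p(R_z>n)$. Then $(\Omega^{(k)}_nb_n)_n$ is a probability vector, and the mean number of entrances into vertices of height $k$ is
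$$D_k=\sum\Omega_n^{(k)}a_n .$$

Call a ring \emph{marked} if it is the $(j+1)$-th ring of an edge from $z$ to a child, and no other edge has had a fatal ring before. Let $\mathcal K(n,j)$ be the mean number of marked rings preceded by exactly $n$ rings of the parent edge. Then $\Omega^{(k+1)}_j=\sum_n\Omega_n^{(k)}\mathcal K(n,j)$.

Let $\gamma(t)$ be the mean density of marked rings at age $t$ in one family, considered alone. For one batch, this density is $c\gamma$. Put $H(t):=\int_0^tc\gamma$. A marked ring of a family belongs either to its first edge or to a batch created at one of the rings of that edge. Hence $\gamma=w_j+AH$, that is, $H'=c(w_j+AH)$. At $z$, the marked ring comes from the initial batch or from one of the $n$ rings of the parent edge, so
$$\mathcal K(n,j)=\int e^{-t}\big(H\Lambda^n/n!\big)'\,dt=\int Hw_n .$$
Solving for $H$, we find that $\mathcal K(n,j)b_j/b_n$ is the transition probability of the chain above. As $a_n/b_n$ is bounded, $D_k\to\theta$.

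The number of steps with both endpoints at height at most $k$ has mean $2(D_1+\cdots+D_k)-k+O(1)$. It lies between the first and the last visit times of height $k$, so it is almost surely equivalent to $k/v$. It is also at most $\tau_{k+1}$, which gives uniform integrability after division by $k$. Thus $1/v=2\theta-1$.

Now set $\Omega_n:=\pi_n/b_n$ and $\Psi(s):=\int_s^\infty\exp(\int_s^tcA)\sum\Omega_nw_n(t)\,dt$. This function is bounded, since $\sum\Omega_na_n=\theta$. Under stationarity, $s$ has density $cB\Psi$, so $\Omega_n=\int c\Psi w_n$. This proves (\ref{eq:Psi}). The $\Omega_n$ are bounded, so $\Psi$ decays exponentially.

Let $\mathsf T$ be the transition operator of the variable $t$. The function $\mathsf T(1/\Gamma)$ is bounded, and the stationary mean of $1/\Gamma$ is $\theta$. Hence $h:=\sum_{k\ge1}\mathsf T^k(1/\Gamma-\theta)$ is bounded and nonincreasing. The relation $h=\mathsf T(1/\Gamma-\theta+h)$ reads
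$$(\Gamma h)'=c\Big(A\Gamma h+\sum w_n\Big(a_n-\theta b_n+\int\Gamma hw_n\Big)\Big).$$
Using $2v\theta=1+v$ and (\ref{eq:Gamma}), we check that $\psi:=v+(2vh+\kappa)\Gamma$ solves (\ref{eq:psi}) for any constant $\kappa$. We choose $\kappa$ so that $\psi(\infty)=\Gamma(\infty)$. If $Z$ is the difference of two solutions, then $Z/\Gamma$ is bounded and invariant under $\mathsf T$. It is therefore constant, and $Z=0$. Finally, integrating $(\Psi\psi)'$ gives $\Psi(0)v=\sum\Omega_nb_n=1$. \hfill$\Box$

\section{The derivative of the speed}\label{s:der}

In the rest of the paper, the notation refers to $Q=\Ber(p)$, so that $c=p$ and $\Gamma\le\psi\le p$. Quantities attached to $Q_\varepsilon$ carry the index $\varepsilon$. We set
$$\Omega_{-1}:=p\Psi(0)=p/v,\qquad\Delta_n:=\Omega_{n-1}-\Omega_n,\qquad M_n:=\int p\Psi\psi w_n .$$
By (\ref{eq:w}), for $n\ge0$,
\begin{equation}\label{eq:Delta}
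\Delta_n=p\int(-\Psi')w_n+p\int\Psi\Gamma w_{n-1}>0 .
\end{equation}
For a Lipschitz function $Z$ with $Z(0)=0$, define
$$\cL Z:=Z'-pAZ-p\sum w_n\int Zw_{n-1},\qquad \cP(Z):=\sum\Delta_{n+1}\int Zw_n .$$
Define also $W:=W_1+W_2+W_3$, where
\begin{align*}
W_1(Z)&:=\sum\int p\Psi Z\,(\psi a_{n+1}+m_n-b_n)\,w_{n-1},\\
W_2(Z)&:=\sum M_n\int Zw_n,\qquad W_3(Z):=\sum\Omega_{n+1}\int Z\psi w_n .
\end{align*}
These three linear functionals are positive.

\begin{lemma}\label{l:L}
We have $\int\Psi\,\cL Z=\cP(Z)$. If $\cL Z\le0$, then $Z\le0$. If $Z$ is nondecreasing, then
\begin{equation}\label{eq:W}
W(Z)\le4p\sum\Omega_n\int Zw_n .
\end{equation}
\end{lemma}

\noindent{\it Proof}. The identity follows from (\ref{eq:Psi}) by integration by parts. If $\cL Z\le0$, then the positive part $Z_+$ satisfies $\cL Z_+\le0$ almost everywhere. Hence $\cP(Z_+)\le0$, and $Z_+=0$.

Since $\psi\le p$, each of $W_2(Z)$ and $W_3(Z)$ is at most $p\sum\Omega_n\int Zw_n$, and $W_1(Z)\le2p\int p\Psi ZF$. The kernel $\Pi(s,t):=\sum w_n(s)w_n(t)$ is symmetric, and $\int\Pi(s,t)\,dt=F(s)$. As $(\Psi(s)-\Psi(t))(Z(t)-Z(s))\ge0$, we get
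$$\int p\Psi ZF\le\iint\Pi(s,t)\,p\Psi(s)Z(t)\,ds\,dt=\sum\Omega_n\int Zw_n .$$
This proves (\ref{eq:W}). \hfill$\Box$

\begin{proposition}\label{p:der}
Let $p\in(0,1)$, $K\ge1$ and $S:=q+pF-F^K$. The equation $\cL U=S$ has a unique Lipschitz solution with $U(0)=0$. This solution is nondecreasing, and
\begin{equation}\label{eq:der}
\lim_{\varepsilon\downarrow0}\frac{v(Q_\varepsilon)-v}{\varepsilon v}=\int\Psi S-\int\Psi\psi'\Big(\frac{KF^{K-1}}p-1\Big)+W(U).
\end{equation}
\end{proposition}

\noindent{\it Proof}. In this proof, constants may depend on $p$ and $K$. Since $g_\varepsilon\le g$, the function $U_\varepsilon:=\Lambda-\Lambda_\varepsilon$ is nondecreasing, and
$$U_\varepsilon'=p(F-F_\varepsilon)+\varepsilon\big(g(F_\varepsilon)-F_\varepsilon^K\big).$$
By convexity, $0\le w_n-w_n^\varepsilon\le U_\varepsilon w_{n-1}$. With (\ref{eq:ab}), this gives $\cL U_\varepsilon\le\varepsilon$. Lemma \ref{l:L} yields $\cP(U_\varepsilon)\le C\varepsilon$, and in particular $\int U_\varepsilon e^{-t}\le C\varepsilon$.

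Let $I:=\int U_\varepsilon V$. We have $U_\varepsilon'\le\varepsilon+pAU_\varepsilon+pVI$, hence $U_\varepsilon(t)\le C(\varepsilon t+I)$ by Gronwall's lemma. Splitting $I$ at a large constant $t_1$, we obtain $I\le e^{t_1}\int U_\varepsilon e^{-t}+C\varepsilon+I/2$. Thus $I\le C\varepsilon$ and $U_\varepsilon'\le C\varepsilon$. By dominated convergence, every locally uniform limit point $U$ of $U_\varepsilon/\varepsilon$ solves $\cL U=S$. It is unique by Lemma \ref{l:L}. The right derivatives at $\varepsilon=0$ are therefore
\begin{equation}\label{eq:dots}
\dot w_n=-Uw_{n-1},\quad\dot a_{n+1}=-\int Uw_n,\quad\dot b_n=\int U(w_n-w_{n-1}),\quad\dot c=KF^{K-1}-p .
\end{equation}

For bounded $\varphi$, set
$$\cE_\varepsilon(\varphi):=\sum\int c_\varepsilon\Psi w_n^\varepsilon\Big(\varphi a^\varepsilon_{n+1}+\int\varphi w_n^\varepsilon-b_n^\varepsilon\Big).$$
Equation (\ref{eq:psi}) for $Q_\varepsilon$ gives $\int\Psi\psi_\varepsilon'=\cE_\varepsilon(\psi_\varepsilon)$. Equation (\ref{eq:Psi}) gives $\int(-\Psi')\psi_\varepsilon=1+\cE_0(\psi_\varepsilon)$. Integrating by parts,
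\begin{equation}\label{eq:diff}
\frac{v(Q_\varepsilon)}{v}-1=\cE_0(\psi_\varepsilon)-\cE_\varepsilon(\psi_\varepsilon).
\end{equation}
In particular $v(Q_\varepsilon)\to v$. Since $0\le\psi_\varepsilon\le1$ and $0\le\psi_\varepsilon'\le CV$, the uniqueness in Proposition \ref{p:speed} shows that $\psi_\varepsilon\to\psi$ uniformly. We now divide (\ref{eq:diff}) by $\varepsilon$ and use (\ref{eq:dots}). The sums are dominated, as $\sum|w_n-w_n^\varepsilon|\le C\varepsilon tV$. The variation of $b_n$ contributes $\cP(U)=\int\Psi S$. That of $c$ gives the second term in (\ref{eq:der}), and the remaining variations give $W(U)$. \hfill$\Box$

\section{Proof of Theorem \ref{t:main} (ii)}\label{s:ii}

From now on, $C$ denotes positive absolute constants, and $p$ is assumed to be small enough. Since $b_n\le pa_n$, we have
\begin{equation}\label{eq:easy}
B\le pF,\qquad A\ge qF,\qquad\Gamma'\le2p^2F,\qquad-\Psi'\le2\Omega_{-1}V .
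\end{equation}

\begin{lemma}\label{l:small}
Let $n_0:=\lfloor1/(14p)\rfloor$.
\begin{itemize}
\item[{\rm(a)}] For $n\le n_0$, we have $b_n\le Cv$ and $\Omega_nb_n\le Cp$.
\item[{\rm(b)}] We have $b_0\le Cp^2v$.
\item[{\rm(c)}] For all $n\ge0$, we have $\Omega_n\le3\Delta_{n+1}/p$.
\item[{\rm(d)}] We have $\int\Psi\le C/(pv)$.
\end{itemize}
\end{lemma}

\noindent{\it Proof}. (a) By (\ref{eq:Delta}) and (\ref{eq:easy}), $\Delta_j\le3p\Omega_{-1}$ for all $j$. Hence $\Omega_j\ge p/(2v)$ for $j\le2n_0$. If $n\le n_0$, then $b_j\ge q^{n_0}b_n\ge b_n/2$ for $n\le j\le n+n_0$. Summing $\Omega_jb_j$ over these $j$ gives $n_0pb_n/(4v)\le1$. Thus $b_n\le Cv$, and $\Omega_nb_n\le\Omega_{-1}b_n\le Cp$.

(b) Let $\beta(x):=\sum b_nx^n$. Since $\Lambda(t)\le t$ and $\Gamma'\le p(B+\Gamma)$, we have for $0\le x<q$,
$$\beta(x)\le\int\Gamma e^{-(1-x)t}\le\frac p{q-x}\int Be^{-(1-x)t}\le\frac p{q-x}\,\beta\Big(\frac1{2-x}\Big).$$
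Taking $x=0$ and then $x=1/2$, we get $b_0\le8p^2\beta(2/3)$. Suppose that $b_{n_0}/b_{n_0-1}\le5/4$. By (a) and log-concavity, $b_n\le Cv(5/4)^n$ for all $n$, so $\beta(2/3)\le Cv$. In the other case, log-concavity gives $b_0\le(4/5)^{n_0}b_{n_0}\le Cp^2v$.

(c) Using (\ref{eq:w}) and $\Psi'\le0$,
$$\int\Psi\Gamma w_n\ge\int\Psi\Gamma(w_{n+1}+w_{n+1}')\ge\int\Psi(\Gamma-\Gamma')w_{n+1}.$$
Also $-\Psi'\ge pqF\Psi$. Then (\ref{eq:Delta}) and (\ref{eq:easy}) give $\Delta_{n+1}\ge p(1-3p)\Omega_{n+1}$, which implies (c).

(d) Let $t_0$ satisfy $F(t_0)=1/2$. The bound $-\Psi'\ge pqF\Psi$ gives $\int_0^{t_0}\Psi\le2/(pqv)$. For $t\ge t_0$, we have $\Gamma\ge p/2$ and $V(t)\le e^{-p(t-t_0)/2}$. By (\ref{eq:easy}), $\Psi(t)\le(4/v)e^{-p(t-t_0)/2}$, and (d) follows. \hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{t:main} (ii)}. We bound the terms of (\ref{eq:der}). Since $S\le1$, Lemma \ref{l:small} (d) gives $\cP(U)=\int\Psi S\le C/(pv)$. By (\ref{eq:W}) and Lemma \ref{l:small} (c), $W(U)\le12\,\cP(U)$. Moreover $\int\Psi\psi'\le p/v$. These bounds do not depend on $K$.

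As $K\to\infty$, the probability measure $KF^{K-1}(-F')\,dt$ concentrates at $0$. We have $-F'(0)=b_0$ and $\psi'(0)\ge pa_1v$. Hence
$$\lim_{K\to\infty}\frac1p\int\Psi\psi'KF^{K-1}=\frac{\Psi(0)\psi'(0)}{pb_0}\ge\frac{a_1}{b_0}\ge\frac1{Cp^2v},$$
by Lemma \ref{l:small} (b). If $p$ is small enough, this term exceeds the sum of the others. The derivative (\ref{eq:der}) is then negative for all large $K$. \hfill$\Box$

\section{Proof of Theorem \ref{t:main} (i)}\label{s:i}

For $K=1$, we have $Q_\varepsilon=\Ber(p+\varepsilon q)$ and $S=q\Gamma/p$. Proposition \ref{p:der} becomes
\begin{equation}\label{eq:R}
\frac{pv'(p)}{v(p)}=\int\Psi\Gamma-\int\Psi\psi'+W(U),\qquad\text{where }\cL U=\Gamma .
\end{equation}
The difficulty is to compare the first two terms. We set $m_{-1}:=v$, $b_{-1}:=0$ and
$$d_n:=b_n-m_n+m_{n-1},\qquad I_0:=\sum\Delta_nd_n,\qquad I_1:=\sum n\Delta_nd_n,\qquad\Theta:=\sum\Delta_nb_n .$$
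Let $\Phi:=\Psi\Gamma$, and let $\pi(t):=\Gamma\sum\Omega_nw_n$, which is a probability density. By (\ref{eq:Gamma}) and (\ref{eq:Psi}),
\begin{equation}\label{eq:Phi}
\Phi'=p\Psi B-\pi .
\end{equation}
Since $\int p\Psi B=1$, we have $\Phi\le1$. Finally, let $\bar\psi:=\int\psi\pi$ and $J:=1+\int\Phi$.

\subsection{Three identities}

\begin{lemma}\label{l:id}
We have
\begin{align}
\int\Phi(1-\Gamma)&=\sum n\Delta_n(b_n+b_{n-1})-1,\label{eq:id1}\\
I_0&=p(1+a_1)-\sum M_nb_{n+1}-W_1(\Gamma)-W_3(\Gamma),\label{eq:id2}\\
\int\Phi-\int\Psi\psi'&=I_1+\int\Phi\Gamma-\int\Phi\psi'-\bar\psi\label{eq:id3}\\
&\qquad-\sum nM_nb_n-W_1(\Lambda\Gamma)-W_3(\Lambda\Gamma).\nonumber
\end{align}
\end{lemma}

\noindent{\it Proof}. By (\ref{eq:Phi}) and (\ref{eq:w}),
$$\int\Phi(1-\Gamma)=-\int\Lambda\Phi'=\sum_{n\ge1}n(\Omega_{n-1}b_n-\Omega_nb_{n-1}).$$
A summation by parts gives (\ref{eq:id1}).

Let $\varphi$ be $1$ or $\Lambda$. Multiply (\ref{eq:psi}) by $\varphi\Psi'$, multiply (\ref{eq:Psi}) by $\varphi\psi'$, and add. With $H_n:=pa_{n+1}\Psi\psi+p(m_n-b_n)\Psi+\Omega_n\psi$, we get $\sum\int\varphi w_nH_n'=0$. Equivalently,
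\begin{equation}\label{eq:poh}
\varphi(0)H_0(0)+\sum\int(\varphi w_n)'H_n=0 .
\end{equation}

Take $\varphi=1$ and use (\ref{eq:w}). We have $\sum\int\Gamma w_{n-1}H_n=W_1(\Gamma)+W_3(\Gamma)$, while
$$H_0(0)+\sum\int(w_{n-1}-w_n)H_n=pa_1-\sum M_nb_{n+1}+\sum\Delta_n(m_n-b_n)+\sum\Omega_n(m_{n-1}-m_n).$$
The last sum equals $p-\sum\Delta_nm_{n-1}$. This proves (\ref{eq:id2}).

Take now $\varphi=\Lambda$. By (\ref{eq:w}), $(\Lambda w_n)'=(n+1)(w_n-w_{n+1})-\Gamma w_n-\Lambda\Gamma w_{n-1}$. The last two terms contribute to (\ref{eq:poh}) the amount
$$-\int\Phi\psi'-\bar\psi-W_1(\Lambda\Gamma)-W_3(\Lambda\Gamma).$$
The first term contributes
$$\sum M_n(a_{n+1}-nb_n)+\sum n\Delta_n(m_{n-1}-b_{n-1})+\sum m_n(\Omega_n-n\Delta_n).$$
By (\ref{eq:psi}), $\sum M_na_{n+1}+\sum\Omega_nm_n=1+\int\Psi\psi'$. Combining these with (\ref{eq:id1}) gives (\ref{eq:id3}). \hfill$\Box$

\subsection{A lower bound on the derivative}

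\begin{lemma}\label{l:lower}
We have $pv'(p)/v(p)\ge I_1-8pJ$.
\end{lemma}

\noindent{\it Proof}. We first bound $U$ from below. For $n\ge1$, the measure $\mu_n:=(1-\Gamma)V^{-1}w_{n-1}\,dt$ is a probability measure, and $\int V\,d\mu_n=a_n$. Hence $e_n:=\int(1-V)^2d\mu_n\ge(1-a_n)^2$. From (\ref{eq:w}) and (\ref{eq:Gamma}), we compute
\begin{align*}
\cL(\Lambda\Gamma)&=\Gamma(1-\Gamma)+p\sum_{n\ge1}n(b_{n-1}-b_n)w_n,\\
\cL\big((1-\Gamma)(1-V)\big)&=-\Gamma^2V+p\sum_{n\ge1}e_nw_n .
\end{align*}
For the second line, we used $\int(1-\Gamma)(1-V)w_{n-1}=1-a_n-e_n$. By the last inequality in (\ref{eq:three}), the first line minus the second is at most $\Gamma=\cL U$. Lemma \ref{l:L} shows that $U\ge\Lambda\Gamma-(1-V)$.

We insert this bound and (\ref{eq:id3}) in (\ref{eq:R}). Since $W_2(\Lambda\Gamma)=\sum(n+1)M_nb_{n+1}$, we get
$$\frac{pv'(p)}{v(p)}\ge I_1-\int\Phi\psi'-\bar\psi+\sum M_n\big((n+1)b_{n+1}-nb_n\big)-W(1-V).$$
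Both $\int\Phi\psi'$ and $\bar\psi$ are at most $p$. Next, $V-A\le1-F+B$, so
$$\sum\Omega_n(1-a_{n+1})=\int p\Psi(V-A)\le J .$$
By (\ref{eq:three}), $(n+1)b_{n+1}-nb_n\ge-(1-a_{n+1})$. As $M_n\le p\Omega_n$, the sum involving $M_n$ is at least $-pJ$. Finally,
$$q\int(1-V)w_n\le\int(1-V)\,d\mu_{n+1}=1-a_{n+1}.$$
Thus $W(1-V)\le4pJ/q\le5pJ$ by (\ref{eq:W}). \hfill$\Box$

\begin{lemma}\label{l:I0}
We have $\Theta\to0$ as $p\to0$, and $I_0\ge p/10$ for small $p$.
\end{lemma}

\noindent{\it Proof}. Let $E:=\sum M_nb_{n+1}+W_1(\Gamma)+W_3(\Gamma)$. We claim that
\begin{equation}\label{eq:E}
E\le2\bar\psi+p(\Theta+p).
\end{equation}
Clearly $W_3(\Gamma)\le\bar\psi$. By Lemma \ref{l:lc}, the function $\sigma:=B^{-1}\sum b_{n+1}w_n$ is nonincreasing and at least $q$. For fixed $t$, the sequence $r_n:=(\psi a_{n+1}+m_n-b_n)/b_n$ is nonincreasing, because $m_n/b_n=\langle\psi/\Gamma\rangle_n$. Since $w_{n-1}=nw_n/\Lambda$, Chebyshev's inequality gives
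$$\sum r_nb_nw_{n-1}\le\sigma\sum r_nb_nw_n=\sigma\psi'/p .$$
With (\ref{eq:Phi}), we deduce that
$$\sum M_nb_{n+1}+W_1(\Gamma)\le\int\sigma\,(p\Psi B\psi+\Phi\psi')=\int\psi\,(\sigma\pi\,dt-\Phi\,d\sigma).$$
The last measure dominates $q\pi\,dt$, and its mass is $\sum\Omega_nb_{n+1}\le1+\Theta$. As $\psi\le p$, the integral is at most $q\bar\psi+p(1+\Theta-q)$. This proves (\ref{eq:E}).

The proof of (\ref{eq:id2}) uses only (\ref{eq:psi}) and $\psi(0)=v$, so it applies to $\psi+\Gamma$ as well. Subtracting, we find that $\sum\Delta_n(b_n-b_{n-1})$ equals $E$ with $(\psi,m_n-b_n)$ replaced by $(\Gamma,b_n)$. The proof of (\ref{eq:E}) is unchanged by this replacement, and bounds that quantity by $p(3+\Theta)$. Since $\sum\Delta_nb_{n-1}=1-\sum\Omega_nb_{n-1}\le1$, we obtain $\Theta\le2$, and then
$$\sum\Omega_nb_{n-1}\le1-\Theta+5p .$$
Let $\eta:=\sum\Omega_nb_n/(n+1)$. By Lemma \ref{l:small} (a), $\eta\le Cp\log(1/p)$. The second inequality in (\ref{eq:three}) and the Cauchy--Schwarz inequality give
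$$(1-\eta)^2\le\Big(\sum\Omega_nb_{n-1}\Big)\Big(\sum\Omega_nb_{n+1}\Big)\le(1-\Theta+5p)(1+\Theta).$$
Hence $\Theta^2\le2\eta+15p$, which tends to $0$.

It remains to bound $\bar\psi$. By (\ref{eq:psi}) and (\ref{eq:easy}), $\psi'\ge pqF\Gamma\ge q\Gamma\Gamma'/(2p)$. Integrating from $t$ to infinity gives $p-\psi\ge pqF/4$. Under the probability measure $\Gamma V\,dt$, the functions $V$, $F/V$ and $V^{-1}\sum\Omega_nw_n$ are nonnegative and nonincreasing. Their means are $1/2$, $\sum a_nb_n\ge1/2$ and $1$ respectively. Chebyshev's inequality yields $\int F\pi\ge1/4$, so $\bar\psi\le p(1-q/16)$. By (\ref{eq:id2}), (\ref{eq:E}) and $a_1\ge q$,
$$I_0\ge p\,(q/8-2p-\Theta),$$
which is at least $p/10$ for small $p$. \hfill$\Box$

\subsection{End of the proof}

\noindent{\it Proof of Theorem \ref{t:main} (i)}. We first show that $d_n/b_n$ is nondecreasing. By (\ref{eq:w}), $m_n-m_{n-1}=\int\psi'w_n-\int\psi\Gamma w_{n-1}$. Therefore
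$$\frac{d_n}{b_n}=1-\langle\psi'/\Gamma\rangle_n+\frac{b_{n-1}}{b_n}\langle\psi\rangle_{n-1},$$
where the last term is $0$ for $n=0$. This last term is nondecreasing, because $(b_n)$ is log-concave and $\psi$ is nondecreasing. Moreover,
$$\frac{\psi'}{\Gamma}=pA\cdot\frac\psi\Gamma+\frac{pB}{\Gamma}\cdot\sum\Big(\frac{m_n}{b_n}-1\Big)\frac{b_nw_n}{B}.$$
By Lemma \ref{l:lc} and Proposition \ref{p:speed}, all four factors are nonnegative and nonincreasing. Hence $\langle\psi'/\Gamma\rangle_n$ is nonincreasing, and $d_n/b_n$ is nondecreasing.

Chebyshev's inequality for the probability vector $(\Delta_nb_n/\Theta)_n$ now gives
$$I_1\ge\frac{I_0}{\Theta}\sum n\Delta_nb_n .$$
By (\ref{eq:id1}) and $b_{n-1}\le b_n/q$, we have $\sum n\Delta_nb_n\ge q^2J/2$. Lemmas \ref{l:lower} and \ref{l:I0} then show that
$$\frac{pv'(p)}{v(p)}\ge pJ\Big(\frac{q^2}{20\,\Theta}-8\Big).$$
Since $\Theta\to0$, the right-hand side is positive for all small $p$. \hfill$\Box$

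\end{document}
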